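\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\textbf{Proof:}}}{$\blacksquare$\vskip\belowdisplayskip}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\capp}{\mathrm{cap}}
\newcommand{\sech}{\mathrm{sech}}

\title{The Reconstruction Threshold for Random Colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reconstruction threshold for random $k$-colourings of the $\Delta$-ary tree is known to be $k[\log k+\log\log k+O(1)]$. Sly showed that the $O(1)$ term is asymptotically at least $1-\log 2$, and Sly and Zhang showed that it stays below a constant less than $1$. We close this gap and also find the size of the next term. The threshold is
\[
k\big[\log k+\log\log k+\gamma_*-(\log\log k)^{-2+o(1)}\big],
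\]
where $\gamma_*\in(0.85,0.88)$ is determined by the unique solution of a distributional equation. The same holds on Poisson Galton--Watson trees.
\end{abstract}

\section{Introduction}

The reconstruction problem asks whether the colours far down a randomly coloured tree carry information about the colour of its root. With $k$ colours the answer changes when the degree is about $k\log k$. The same degree is expected to mark the point at which the colourings of a sparse random graph break up into clusters, and this has made its exact location a question of interest in both probability and physics.

Sly \cite{Sly} located the threshold at $k[\log k+\log\log k+\beta]$ with $1-\log2-o(1)\le\beta\le1+o(1)$. Sly and Zhang \cite{SZ} lowered the upper bound by an unspecified constant. Budzynski and Semerjian \cite{BS} then predicted, by a non-rigorous argument, that $\beta$ tends to a limit of about $0.871$. We prove that the limit exists and identify it. We also show that it is approached from below, at the very slow rate $(\log\log k)^{-2+o(1)}$.

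\subsection{Definitions}

Let $T$ be either the $\Delta$-ary tree or the Galton--Watson tree with Poisson$(\Delta)$ offspring, rooted at $\rho$. Give the root a uniform colour $\sigma_\rho\in\{1,\dots,k\}$. Then, working down the tree, give each vertex a colour chosen uniformly from the $k-1$ colours that its parent does not have. The observation $L(n)$ consists of the first $n$ levels of $T$ together with the colours on level $n$. We write $L^i(n)$ for its law given $\sigma_\rho=i$.

\begin{definition}
The model has \emph{reconstruction} if $\limsup_n d_{TV}(L^1(n),L^2(n))>0$, and \emph{non-reconstruction} otherwise.
\end{definition}

Discarding children can only lose information, so on each family of trees reconstruction is monotone in $\Delta$.

\subsection{Background}

The simplest way to recover the root is to check whether the leaves leave it only one possible colour. This was analysed by Mossel and Peres \cite{MP} and Semerjian \cite{Sem}, and it succeeds from $k[\log k+\log\log k+1+o(1)]$ onwards. In the other direction, Bhatnagar, Vera, Vigoda and Weitz \cite{BVVW} proved non-reconstruction up to $(1-o(1))k\log k$, and Sly \cite{Sly} proved it up to $k[\log k+\log\log k+1-\log2-o(1)]$. Efthymiou \cite{Eft} treated general Galton--Watson trees. The result of \cite{SZ} shows that reconstruction begins strictly before the root freezes. To our knowledge \cite{Sly} and \cite{SZ} are the best rigorous bounds for colourings.

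Budzynski and Semerjian \cite{BS} formally passed to the limit $k\to\infty$ in the tree recursion. They estimated the critical parameter of the limiting recursion numerically as $0.871$, and bounded it below by $1+\log(2\sqrt2-2)\approx0.812$. The recursion studied below is a form of theirs. The closest rigorous work is the recent paper of Wang, Yin, Yu and Zhang \cite{WYYZ} on random $k$-SAT. They show that a limiting recursion motivated by \cite{BS} has a sharp transition, and that its critical value gives the constant term of the $k$-SAT reconstruction threshold. Their errors are $o(1)$ on the reconstruction side and $(\log\log k)^{-1/16}$ on the other. We claim no priority for the existence of a transition in the limiting recursion, although our proofs do not use \cite{BS} or \cite{WYYZ}.

\begin{theorem}\label{t:main}
Let $\gamma_*$ be the constant of Theorem \ref{t:const} and write $\ell=\log\log k$. There are constants $c,C>0$ such that for all large $k$, on both the $\Delta$-ary and the Poisson$(\Delta)$ tree, the $k$-colouring model has reconstruction when
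\[
\Delta\ge k\Big[\log k+\log\log k+\gamma_*-\frac{c}{\ell^2}\Big]
\]
and non-reconstruction when
\[
\Delta\le k\Big[\log k+\log\log k+\gamma_*-\frac{C(\log\ell)^3}{\ell^2}\Big].
\]
\end{theorem}

Throughout the paper $p=1/(1+e^{-h})$ and $q=1-p$ are functions of $h\in\R$.

\begin{theorem}\label{t:const}
There is exactly one probability measure $m_*$ on $\R$ such that for all real $t$,
\begin{equation}\label{e:rde}
\int e^{ith}\,dm_*=\exp\Big(-2\int\frac{1-\cos(t\log p)}{\sqrt q}\,dm_*\Big).
\end{equation}
The constant $\gamma_*=2\int(1-\sqrt p)\,q^{-1/2}\,dm_*$ satisfies $0.85<\gamma_*<0.88$.
\end{theorem}

The fourth term in Theorem \ref{t:main} comes from a cutoff. The measure $m_*$ describes the log-likelihood ratio between two competing colours, and it has a heavy tail. For finite $k$ this tail is cut off at a distance of order $\ell$. A shift by the inverse square of a cutoff is familiar from the work of Brunet and Derrida \cite{BD} on travelling fronts. Our main tool is Blackwell's order on experiments \cite{Bla}. Together with the Bhattacharyya coefficient it is standard in coding theory \cite{RU}, and channel comparisons have been applied to broadcasting on trees in, for example, \cite{GRP,SZ}.

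\subsection{Applications to Statistical Physics}

The clustering threshold for colourings of sparse random graphs is conjectured to equal the reconstruction threshold of the limiting tree \cite{MM,KMRSZ}. The values $1-\log2$ and $1$ have both been proposed for its constant term (see the discussion in \cite{Sly}). If the conjecture is right, then by Theorem \ref{t:main} neither value is correct.

Part of this picture is rigorous. Coja-Oghlan, Efthymiou and Jaafari \cite{CEJ} proved that for large $k$, and average degree $\Delta$ below the condensation threshold $(2+o(1))k\log k$, reconstruction holds for colourings of the Erd\H{o}s--R\'enyi graph exactly when it holds on the Poisson$(\Delta)$ tree. Theorem \ref{t:main} therefore also locates the onset of reconstruction on these graphs.

\subsection{Open Problem}

Our two bounds on the fourth term differ by a factor of order $(\log\log\log k)^3$. We expect its true order to be $\ell^{-2}\log\ell$, but we have not proved either half of this.

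\section{Proofs}

Put $D=\Delta/(k-1)$ and $\gamma=D-\log\Delta$, so that $\Delta e^{-D}=e^{-\gamma}$. By monotonicity in $\Delta$ we may assume that $\Delta\ge k$ and $|\gamma|\le1$. We take $k$ large, so $D\sim\log k$. The letters $c,C$ denote positive constants which may change from line to line.

Let $X(n)$ be the vector with entries $X_i(n)=P(\sigma_\rho=i\mid L(n))$, and let $x_n=E\sum_iX_i(n)^2$. The entries are exchangeable, and
\[
d_{TV}(L^1(n),L^2(n))=\tfrac k2E|X_1(n)-X_2(n)|=1-kE\min(X_1(n),X_2(n)).
\]
In particular $x_n\to1/k$ implies non-reconstruction.

Let $d$ be the number of children of the root, let $Y^1,Y^2,\dots$ be independent copies of $X(n)$, and set
\[
Z_i=\prod_{j=1}^d\frac{k(1-Y^j_i)}{k-1}.
\]
Then $Z_i$ is the density of $L^i(n+1)$ with respect to the law under which the children receive independent uniform colours. Hence for every $\Phi$ on $\R_+^k$ that is homogeneous of degree one,
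\begin{equation}\label{e:bp}
E\Phi(X(n+1))=\tfrac1kE\Phi(Z).
\end{equation}

A \emph{measure} will be a finite positive measure $m$ on $\R$. It has mass $|m|$ and Fourier transform $\hat m(t)=\int e^{ith}dm$, and we put $d\pi_m=(pq)^{-1/2}dm$. Its \emph{potential} is
\[
w_m(h)=\frac14\int e^{-|h-z|/2}\,m(dz).
\]
Thus $\int w_m=|m|$ and $\hat m=(1+4t^2)\hat w_m$. If $f,f',f''$ are bounded then
\begin{equation}\label{e:parts}
\int f\,dm=\int(f-4f'')\,w_m\,dh.
\end{equation}
We write $m\preceq m'$ if $w_m\le w_{m'}$ everywhere. This order is preserved by sums and convolutions. It is implied by the usual order $m\le m'$.

\begin{lemma}\label{l:order}
(i) If $\phi$ is continuous and concave on $[0,1]$ with $\phi(0)=\phi(1)=0$, then $\int\phi(p)\,d\pi_m$ is increasing for $\preceq$. So are $|\pi_m|$, $\int(8+h^2)\,dm$, and $\int\cosh(\eta h)\,dm$ for $0\le\eta<\frac12$.

(ii) The functions $\min(w_m,w_{m'})$ and $\min(w_m,\frac M4e^{h/2})$, for $M>0$, are potentials of measures.

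(iii) Let $\mu_0,\mu_1$ be positive multiples of symmetric infinitely divisible laws. If $\log\hat\mu_1-\log\hat\mu_0=(1+4t^2)\hat g$ for a measure $g$, then $\mu_0\preceq\mu_1$.
\end{lemma}

\begin{proof}
(i) Each such $\phi$ is a positive mixture of the functions $\min(pe^{-z/2},qe^{z/2})$, whose $\pi_m$-integrals are $4w_m(z)$. The constant $1$ is an increasing limit of such $\phi$ on $(0,1)$. The last two quantities equal $\int h^2w_m$ and $(1-4\eta^2)\int\cosh(\eta h)w_m$.

(ii) A continuous integrable $w\ge0$ is a potential exactly when $w-4w''\ge0$ as a distribution. This says that $e^{h/2}w(h)$ is a concave function of $e^h$, a property preserved by minima.

(iii) We have $\hat w_{\mu_1}-\hat w_{\mu_0}=\hat g\int_0^1\hat\mu_0^{1-\theta}\hat\mu_1^{\theta}\,d\theta$, which is the transform of a positive measure.
\end{proof}

\subsection{The Limiting Recursion}

Write $u=-\log p$ and $v=-\log q$, so that $h=v-u$, and write $s=\frac12+it$. Define
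\begin{equation}\label{e:F}
F_t(m)=2\int\frac{\cos tu-\sqrt p}{\sqrt q}\,dm=2(1+4t^2)\int q^{3/2}\cos(tu)\,w_m\,dh.
\end{equation}
The second form follows from \eqref{e:parts}, because $f=\phi(p)/\sqrt{pq}$ satisfies $f-4f''=-4(pq)^{3/2}\phi''(p)$, and here $\phi=p^s+p^{\bar s}-2p$.

Let $A$ be the sum of the values of $u$ over a Poisson process with intensity $q^{-1/2}m$. This sum converges almost surely. Let $A'$ be an independent copy. For $\beta\in\R$ define the even measure
\[
\T_\beta m=e^{-\beta+F_0(m)}\,\mathrm{Law}(A-A'),\qquad\text{so that}\qquad\widehat{\T_\beta m}(t)=e^{-\beta+F_t(m)}.
\]
By \eqref{e:F} and Lemma \ref{l:order}(iii), $m\preceq m'$ implies $\T_\beta m\preceq\T_\beta m'$. In particular $\T_\beta m\succeq e^{-\beta}\delta_0$. If $m\preceq m'$ are even, then
\begin{equation}\label{e:lip}
F_0(m')-F_0(m)=\int(p^{3/2}+q^{3/2})(w_{m'}-w_m)\le|m'|-|m|.
\end{equation}

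For even $m$ put $R_t(m)=\hat m(t)-F_t(m)$. We will also need the functions
\[
r=\frac{\sqrt{pq}}{(1+\sqrt p)(1+\sqrt q)}\le\frac12,\qquad
a=\frac12\Big(\frac{u^2}{\sqrt q}+\frac{v^2}{\sqrt p}-h^2\Big),\qquad b=4r-a.
\]
Note that $a\ge uv\ge pq$.

\begin{lemma}\label{l:R}
Let $m$ be even.

(i) $R_t(m)=(1+4t^2)\int\kappa_tw_m$, where $0<\kappa_0\le C/(1+h^2)$ and, for $|t|\le1$, $|(1+4t^2)\kappa_t-\kappa_0|\le Ct^2/(1+h^2)$.

(ii) $R_0(m)=\int r\,dm$, the function $b$ is non-negative, and
\[
(1+4t^2)\Big(R_0(m)-t^2\int b\,dm\Big)\le R_t(m)\le(1+4t^2)R_0(m).
\]

(iii) There is an absolute constant $t_1\in(0,1]$ such that if $m\succeq e^{-1}\delta_0$ and $|m|\le2$, then $ct^2\le R_t(m)-R_0(m)\le4t^2$ for $|t|\le t_1$.
\end{lemma}

\begin{proof}
(i) Symmetrising \eqref{e:F} gives $\kappa_t=\cos th-q^{3/2}\cos tu-p^{3/2}\cos tv$, which is even in both $t$ and $h$. For $h\ge0$ we have $v=h+u$ and $u,q\le e^{-h}$. So $\kappa_t$ and $\partial_t^2\kappa_t$ are $O((1+h^2)e^{-h})$ for $|t|\le1$.

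(ii) Symmetrising the first form of \eqref{e:F} gives $R_t(m)=\int r_t\,dm$ with
\[
r_t=\frac1{\sqrt{pq}}-\frac{\cos tu}{\sqrt q}-\frac{\cos tv}{\sqrt p}+\cos th=\mathrm{Re}\,\frac{(1-e^{-su})(1-e^{-\bar sv})}{\sqrt{pq}}.
\]
Thus $r_t=r+at^2+O(t^4)$ for each $h$. For any $u,v\in[0,\infty]$,
\begin{equation}\label{e:double}
(1-e^{-su})(1-e^{-\bar sv})=\frac{1+4t^2}4\int_0^u\!\!\int_0^ve^{-(x+y)/2}e^{it(y-x)}\,dy\,dx.
\end{equation}
So $r_t/(1+4t^2)$ is the cosine transform of a positive measure. Comparing expansions in $t$, this measure has mass $r$ and second moment $2b$. Now use $1-z^2/2\le\cos z\le1$.

(iii) By (ii) and $b\le2$ we have $R_t-R_0\ge t^2\int pq\,dm-16t^4$. Also $\int pq\,dm\ge(\int pq\,d\pi_m)^2/|m|$ by Cauchy--Schwarz, and $\int pq\,d\pi_m\ge1/(2e)$ by Lemma \ref{l:order}(i). The upper bound follows from $R_0\le1$.
\end{proof}

For $M\in(0,\infty]$ let $\capp_Mm$ be the measure with potential $\min(w_m,\frac M4e^{h/2})$. Define
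\[
m_0(\beta;M)=0,\qquad m_{n+1}(\beta;M)=\T_\beta\big(\capp_Mm_n(\beta;M)\big),
\]
and write $m_n(\beta)=m_n(\beta;\infty)$. In the order $\preceq$ these measures increase with $n$ and decrease with $\beta$.

\begin{lemma}\label{l:stable}
Let $0<\theta<1$. If $|m_n(\beta;M)|\le1-\theta$ for all $n$, then $|m_n(\beta-\theta^2/2;M)|\le1$ for all $n$.
\end{lemma}

\begin{proof}
We show by induction that the two masses differ by at most $\theta$. Capping does not increase the difference of two potentials. So by \eqref{e:F} and \eqref{e:lip}, the values of $F_0$ on the two capped measures differ by at most $\theta$. The masses at the next step then differ by at most $(1-\theta)(e^{\theta+\theta^2/2}-1)$. This is at most $\theta$, since $e^{\theta+\theta^2/2}\le1/(1-\theta)$.
\end{proof}

\begin{proof} (Theorem \ref{t:const})
Consider the set of $\beta$ for which $|m_n(\beta)|\le1$ for all $n$. It is closed, since each $m_n(\beta)$ is weakly continuous in $\beta$. It contains $1$ because $F_0(m)\le|m|$ for even $m$, and it contains no negative number because $|m_1(\beta)|=e^{-\beta}$. So it is an interval $[\gamma_*,\infty)$ with $0\le\gamma_*\le1$.

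For $\beta\ge\gamma_*$ the potentials of $m_n(\beta)$ increase and converge in $L^1$. By L\'evy's continuity theorem and \eqref{e:F}, $m_n(\beta)$ converges to a measure $m_\infty(\beta)$ that is fixed by $\T_\beta$. Put $\varphi(y)=y-1-\log y\ge0$. Every fixed point $m$ of $\T_\beta$ satisfies
\begin{equation}\label{e:fixed}
\varphi(\hat m(t))=\beta-1+R_t(m).
\end{equation}

Let $m_*=m_\infty(\gamma_*)$. Lemma \ref{l:stable} and the minimality of $\gamma_*$ force $|m_*|=1$. Hence $\gamma_*=F_0(m_*)=1-R_0(m_*)$, and $m_*$ solves \eqref{e:rde}.

Now let $m$ be any probability measure solving \eqref{e:rde}, and let $\beta=F_0(m)$. Then $\T_\beta m=m$, so $m_n(\beta)\preceq m$ for all $n$ and $\beta\ge\gamma_*$. By \eqref{e:fixed}, $R_0(m_\infty(\beta))\ge1-\beta=R_0(m)$. Since $\kappa_0>0$, this gives $m=m_\infty(\beta)$. Finally $m_\infty(\beta)\preceq\T_\beta m_*=e^{\gamma_*-\beta}m_*$. Comparing masses gives $\beta=\gamma_*$, so $m=m_*$.

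The numerical bounds are proved in the Appendix.
\end{proof}

\subsection{Non-reconstruction}

We first show that it is enough to move $x_n$ a distance $5/D$ away from $1$. The rest of the subsection achieves this by following the limiting recursion.

\begin{lemma}\label{l:end}
If $D(1-x_n)\ge5$ for some $n$, then the model has non-reconstruction.
\end{lemma}

\begin{proof}
Let $G(z)=Ez^d$, which is $z^\Delta$ or $e^{\Delta(z-1)}$.

Condition on $\sigma_\rho=1$. Let $\sigma_j$ be the colour of the $j$th child, and let $Y^j$ be its posterior given the observation $n$ levels below it. Put $U_i=\prod_{j:\sigma_j=i}(1-Y^j_i)$ and $U=\sum_{i\ge2}U_i$. The proof of \cite[Lemma 2]{Sly} shows that
\begin{equation}\label{e:sly}
x_{n+1}\le E\frac1{1+U}.
\end{equation}
We recall the argument. Condition further on $d$, the $\sigma_j$ and the $Y^j_{\sigma_j}$. Put $z_i=\prod_j(1-Y^j_i)$, so that $X(n+1)$ is proportional to $z$. Fix $l\ge2$, and let
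\[
W_i=\prod_{j:\sigma_j\ne l}(1-Y_i^j),\qquad S=W_1+U_lW_l+\sum_{i\ne1,l}z_i.
\]
Swap coordinates $1$ and $l$ in every $Y^j$ with $\sigma_j\ne l$. This preserves the law, exchanges $W_1$ and $W_l$, and adds $(W_l-W_1)(1-U_l)$ to $S$. Hence $E[U_l(W_l-W_1)/S]\ge0$. Since $z_1\le W_1$ and $z_l=U_lW_l$,
\[
U_lEX_1(n+1)\le E[U_lW_1/S]\le E[z_l/S]\le EX_l(n+1).
\]
Summing over $l$ gives \eqref{e:sly}.

Now $EU_i=G(1-\frac{x_n}{k-1})$, and $EU_iU_l=G(1-\frac{2x_n}{k-1})\le EU_iEU_l$ for $i\ne l$. So $EU^2\le EU+(EU)^2$, and by Cauchy--Schwarz
\[
1-x_{n+1}\ge\frac{(EU)^2}{E[U(1+U)]}\ge\frac{EU}{2+EU}.
\]
Also $EU\ge e^{D(1-x_n)}/(3D)$. Therefore $D(1-x_{n+1})\ge\min(e^{D(1-x_n)}/9,\,D/3)$. Once $D(1-x_n)\ge5$, it at least doubles at each step until $x_n\le2/3$.

We finish with a standard second moment bound. Let $y_n=x_n-1/k$. The $Z_i$ in \eqref{e:bp} have mean $1$, non-positive covariances, and variance $V=G(1+ky_n/(k-1)^2)-1$. With $\bar Z=\frac1k\sum_iZ_i$,
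\[
y_{n+1}=E\Big[\bar Z\sum_i\Big(\frac{Z_i}{k\bar Z}-\frac1k\Big)^2\Big]
\le\frac2{k^2}\sum_iE(Z_i-1)^2+\frac12P\Big(\bar Z<\frac12\Big)\le\frac{4V}k.
\]
If $y_n\le2/3$ then $V\le e^{1.1y_n\log k}-1\le1.1\,k^{3/4}y_n\log k$, so $y_{n+1}\le y_n/2$. Hence $x_n\to1/k$.
\end{proof}

Let $\mu$ be an even measure with $|\pi_\mu|\le2D$, and let $e_1,\dots,e_k$ be the vertices of the simplex. Define a random vector $X^\mu$ as follows. Choose a uniform ordered pair $i\ne j$. With probability $\pi_\mu(dh)/(2D)$ set $X^\mu=pe_i+qe_j$, and with the remaining probability set $X^\mu=e_i$.

\begin{definition}
The measure $\mu$ is \emph{attained} if for some $n$ we have $E\Phi(X(n))\ge E\Phi(X^\mu)$ for every continuous concave $\Phi$ on the simplex.
\end{definition}

Both vectors have the same mean, so it suffices to test functions $\Phi$ that vanish at the vertices. For these, $E\Phi(X^\mu)=\frac1{2D}\int\phi\,d\pi_\mu$, where $\phi(p)$ is the average of $\Phi(pe_i+qe_j)$ over ordered pairs. By Lemma \ref{l:order}(i), if $\mu$ is attained then so is every even $\mu'\preceq\mu$. The zero measure is attained. Taking $\Phi=1-\sum_iX_i^2$ shows that if $\mu$ is attained then, for some $n$,
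\begin{equation}\label{e:att}
D(1-x_n)\ge\int\sqrt{pq}\,d\mu.
\end{equation}

\begin{lemma}\label{l:step}
Fix $K$ and let $0<\eta\le\frac14$. If $\mu$ is attained and $\int e^{\eta|h|}d\mu\le K$, then there is an even function $f:\R\to[0,1]$ such that $f\,\T_\gamma\mu$ is attained and
\[
\int(1-f)\,d(\T_\gamma\mu)\le C_KD^{-\eta}.
\]
\end{lemma}

\begin{proof}
Write $\pi=\pi_\mu$. Let $\Phi$ be concave and vanish at the vertices. Its homogeneous extension is non-negative, concave and superadditive. In \eqref{e:bp} the vector $Z$ is affine in each $Y^j$, so replacing the $Y^j$ one at a time by copies of $X^\mu$ does not increase $E\Phi(Z)$. By Jensen's inequality, neither does adding children. So from now on let the $Y^j$ be copies of $X^\mu$, and let $d$ be Poisson with mean $\lambda\Delta=\Delta+k^{2/3}$. On both trees,
\[
E\Phi(X(n+1))\ge\tfrac1kE[\Phi(Z);\,d\ge\Delta].
\]

Put $z_i=\prod_j(1-Y^j_i)$. For $l\ge3$, let $U_l\ge z_l$ be the same product for colour $l$, restricted to those $Y^j$ whose support avoids $\{1,2\}$. Let $\mathcal E_{12}$ be the event that
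\begin{itemize}
\item $d\ge\Delta$ and no $Y^j$ has support $\{1,2\}$;
\item $z_1,z_2\ge1/D$, and $U_l<1/D$ for all $l\ge3$.
\end{itemize}
Define $\mathcal E_{ij}$ for the other unordered pairs by symmetry. These events are disjoint, and $\Phi(Z)\ge\Phi(Z_ie_i+Z_je_j)$. Define an even measure $\mu'$ by
\[
\int g\,d\mu'=\Delta\,E\big[\sqrt{Z_1Z_2}\,g(\log(Z_1/Z_2));\,\mathcal E_{12}\big].
\]
Then $|\pi_{\mu'}|=2D\sum_{j\ge2}E[Z_1;\mathcal E_{1j}]\le2D$ and $E\Phi(X(n+1))\ge\frac1{2D}\int\phi\,d\pi_{\mu'}$. So $\mu'$ is attained. It remains to show that $\mu'$ is within $C_KD^{-\eta}$ of $\T_\gamma\mu$ in total variation, for then the minimum of these two measures is the required $f\,\T_\gamma\mu$.

Dropping the condition $d\ge\Delta$ changes $\mu'$ by mass at most $\Delta P(d<\Delta)\le1/k$. The factor $(k/(k-1))^d$ in $\sqrt{Z_1Z_2}$ can be removed by changing the mean of $d$ to $\lambda kD$ and multiplying by $e^{\lambda D}$. After this change the children form independent Poisson processes. Those equal to $e_i$ have rate $\lambda(D-|\pi|/2)$. Those with support $\{i,j\}$, indexed by $p=1-Y_i$, have intensity $\lambda\pi/(k-1)$. In particular, on the event that no child has support $\{1,2\}$, which has probability $1-O(D/k)$, the variables $z_1$, $z_2$ and $(U_l)_{l\ge3}$ are independent.

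Since $\int p\,d\pi=|\pi|/2\le D$ and $\int(\sqrt p-p)\,d\pi=F_0(\mu)/2$, each of $\sqrt{z_1}$, $\sqrt{z_2}$ and $\sqrt{U_l}$ has mean
\[
\exp\big(-D+F_0(\mu)/2+O(k^{-1/3})\big)
\]
on that event. By Markov's inequality, the probability that some $U_l$ is at least $1/D$ is at most $C_Kk\sqrt De^{-D}\le C_KD^{-1/2}$. Weighting by $\sqrt{z_1}$ turns $-\log z_1$ into the sum $A$ of the values of $u$ over a Poisson process with intensity $\lambda\frac{k-2}{k-1}q^{-1/2}\mu$, and likewise for $z_2$. Up to the error $1/k$ above, we obtain
\[
\mu'=\big(1+O_K(D^{-1/2})\big)\,e^{-\gamma+F_0(\mu)}\,P(A-A'\in\cdot\;;\,A,A'\le\log D).
\]
Replacing the intensity by $q^{-1/2}\mu$ changes the law of $A$ by $O(k^{-1/3})$ in total variation. Finally $(e^{\eta u}-1)q^{-1/2}\le3e^{\eta|h|}$, so $Ee^{\eta A}\le e^{3K}$ and $P(A>\log D)\le e^{3K}D^{-\eta}$.
\end{proof}

The next lemma concerns only the limiting recursion. It shows how quickly the mass passes $1$ when $\beta$ is just below $\gamma_*$.

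\begin{lemma}\label{l:cross}
There are constants $C$ and $c_0\in(0,1)$ with the following property. For each large integer $N$ there is a $\beta_N$ with $0<\gamma_*-\beta_N\le CN^{-2}\log N$ such that $|m_N(\beta_N)|=1+1/N$ and
\begin{equation}\label{e:mom}
\int\big(\cosh(c_0h/N)-1\big)\,dm_j(\beta_N)\le1/N\qquad(j\le N).
\end{equation}
\end{lemma}

\begin{proof}
By continuity there is a $\beta=\beta_N\in[-1,\gamma_*)$ with $|m_N(\beta)|=1+1/N$. Write $m_j=m_j(\beta)$ and $m_j^*=m_j(\gamma_*)\preceq m_j$.

Since $R_0(m^*_j)\le R_0(m_*)=1-\gamma_*$, the deficits $b_j=1-|m_j^*|$ satisfy $b_{j+1}\le1-e^{-b_j}\le b_j/(1+b_j/2)$. So $b_j\le2/(j+2)$. For $N/2\le j\le N$, both $|m_j|$ and $|m_j^*|$ therefore lie in $[1-4/N,1+1/N]$. Choose $j\in[N/2,N)$ such that both masses increase by $O(N^{-2})$ from step $j$ to step $j+1$. Put $\mu=m_j$ and $\mu^*=m^*_j$.

For $|t|\le1$, the transforms $\hat m_j(t)$ and $\hat m_{j+1}(t)$ are bounded below by a positive constant. They differ by $O(N^{-2})$, because $w_{m_{j+1}}\ge w_{m_j}$. So \eqref{e:fixed} holds for $(\mu,\beta)$ with an error $O(N^{-2})$, and likewise for $(\mu^*,\gamma_*)$. At $t=0$ the left side of \eqref{e:fixed} is $O(N^{-2})$ in both cases. This gives
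\begin{align}
\gamma_*-\beta&=R_0(\mu)-R_0(\mu^*)+O(N^{-2}),\label{e:gap}\\
\varphi(\hat\mu(t))&=R_t(\mu)-R_0(\mu)+O(N^{-2}),\label{e:approx}
\end{align}
and \eqref{e:approx} also holds for $\mu^*$. Both transforms are at most $1+1/N$. So by Lemma \ref{l:R}(iii) both are at most $1-c|t|$ when $C_1/N\le|t|\le t_1$, for a suitable constant $C_1$.

Let $g=w_\mu-w_{\mu^*}\ge0$ and $\Gamma=\int g/(1+h^2)\,dh$. Subtract the two versions of \eqref{e:approx}, and use $|\varphi'(y)|\ge1-y$ and Lemma \ref{l:R}(i). We get
\[
|\hat g(t)|\le C\Big(\frac1{N^2|t|}+|t|\,\Gamma\Big)\qquad(C_1/N\le|t|\le t_1).
\]
For all $t$ we also have $|\hat g(t)|\le\int g\le5/N$. Now
\[
\int_{-1}^1(1-|x|)^2\cos(xz)\,dx=\frac{4(z-\sin z)}{z^3}\ge\frac c{1+z^2}.
\]
Take $z=t_0h$ with $0<t_0\le t_1$ and integrate against $g$. This yields
\[
c\,\Gamma\le\frac1{t_0}\int_{-t_0}^{t_0}|\hat g(t)|\,dt\le\frac{C\log N}{t_0N^2}+Ct_0\Gamma,
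\]
with $c,C$ independent of $t_0$. Choosing $t_0$ to be a small constant gives $\Gamma=O(N^{-2}\log N)$. Since $R_0(\mu)-R_0(\mu^*)=\int\kappa_0g\le C\Gamma$, the bound on $\gamma_*-\beta$ follows from \eqref{e:gap}.

For \eqref{e:mom}, let $\eta=c_0/N\le\frac14$. Using $v=h+u$ and $u,q\le e^{-h}$ for $h\ge0$, and symmetry for $h<0$, we have
\[
\frac{\cosh\eta u-1}{\sqrt q}+\frac{\cosh\eta v-1}{\sqrt p}\le\cosh\eta h-1+C\eta^2.
\]
So the left side $a_j$ of \eqref{e:mom} satisfies $a_{j+1}\le(1+1/N)(e^{a_j+C\eta^2}-1)$ for $j<N$. While $a_j\le1/N$, this is at most $(1+5/N)(a_j+C\eta^2)$. By induction $a_j\le e^5CN\eta^2$ for $j\le N$, and this is at most $1/N$ when $c_0$ is small.
\end{proof}

From now on we fix
\[
N=\Big\lfloor\frac{c_0\log D}{31\log\log D}\Big\rfloor,\qquad\eta=\frac{c_0}N.
\]
For each fixed $K$ and large $k$, the error in Lemma \ref{l:step} is then at most $\epsilon=N^{-30}$. A measure of mass above $1$ acts as a supercritical branching mechanism. We use it to grow a second measure far from the origin.

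\begin{lemma}\label{l:grow}
There is an absolute constant $C$ such that for each fixed $K_1$ and large $k$, if $\gamma\le\beta_N-N^{-2}$, then some attained measure of mass at least $K_1$ is supported in $[-CN,CN]$.
\end{lemma}

\begin{proof}
Write $\T=\T_{\beta_N}$ and $\bar m_j=m_{\min(j,N-1)}(\beta_N)$. Then $\T\bar m_j\succeq\bar m_{j+1}$ and $|\T\bar m_j|\le1+1/N$, with equality for $j\ge N-1$. Let $h_0=10\log N$ and $W=W_0N$, where $W_0$ is a large absolute constant. Let $I=\{h_0\le|h|\le h_0+W\}$ and
\[
\psi(h)=\sin\big(\pi(|h|-h_0)/W\big)1_I(h).
\]

We construct even measures $\alpha_j\preceq\bar m_j$ and $\xi_j$, with $\xi_j$ supported in $I$ and $\alpha_j+\xi_j$ attained. We start from $\alpha_0=\xi_0=0$ and stop when $|\xi_j|\ge K_1$. Put $\epsilon_j=|\bar m_j|-|\alpha_j|$ and $Q_j=\int\psi\,d\xi_j$.

Suppose that $|\xi_j|<K_1$. Let $\xi^+$ and $\xi^-$ be the parts of $\xi_j$ on $h>0$ and $h<0$, and let $\nu=\T(\alpha_j+\xi^+)\succeq\T\alpha_j$. Then
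\[
\T_\gamma(\alpha_j+\xi_j)=e^{\beta_N-\gamma}\,\nu*\T_0\xi^-.
\]
Let $\tilde\xi$ be the sum of the images of $\xi^-$ under $u$ and $-u$. It is $\xi_j$ with each point moved by at most $N^{-10}$. Keeping only the terms with at most one Poisson point gives
\[
\T_0\xi^-\ge\exp\Big(-2\int e^{h/2}d\xi^-\Big)(\delta_0+\tilde\xi)\ge(1-2K_1N^{-5})(\delta_0+\tilde\xi).
\]
Hence
\[
\T_\gamma(\alpha_j+\xi_j)\ge\nu+\tfrac12N^{-2}\nu+\nu*\tilde\xi.
\]
By \eqref{e:mom} and Lemma \ref{l:order}(i), $\int e^{\eta|h|}d(\alpha_j+\xi_j)$ is bounded by a constant. Lemma \ref{l:step} then gives an $f$ such that $f\nu+\frac12N^{-2}f\nu+f(\nu*\tilde\xi)$ is attained. Multiplication by $f$ removes mass at most $\epsilon$ from each of the three terms. We use the terms in turn.

Let $\alpha_{j+1}$ have potential $\min(w_{\bar m_{j+1}},w_{f\nu})$. By \eqref{e:lip},
\[
\epsilon_{j+1}\le|\T\bar m_j|-|\T\alpha_j|+\epsilon\le(1+1/N)\epsilon_j+\epsilon.
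\]
So $\epsilon_j\le N^{-6}$ for $j\le23N\log N$.

Since $\nu\succeq e^{-1}\delta_0$, the potential of $\frac12N^{-2}f\nu$ at $\pm(h_0+1)$ is at least $cN^{-7}$. Every potential satisfies $w(h)\ge w(z)e^{-|h-z|/2}$. It follows that
\[
\tfrac12N^{-2}f\nu\succeq\zeta:=N^{-8}(\delta_{h_0+1}+\delta_{-h_0-1}).
\]
Let $\xi_{j+1}=\zeta+1_If(\nu*\tilde\xi)$. Then $\alpha_{j+1}+\xi_{j+1}$ is attained.

It remains to show that $Q_j$ grows. For all $h$ and $z$,
\[
\tfrac12\big(\psi(h+z)+\psi(h-z)\big)\ge\Big(1-\frac{\pi^2z^2}{2W^2}\Big)\psi(h).
\]
Indeed, for $h\in I$ and $|z|\le W$ the left side is at least $\psi(h)\cos(\pi z/W)$, and in all other cases the right side is at most $0$.

We have $|\nu|\le2$, since $F_0(\xi^+)\le2K_1N^{-5}$. Also $\int(8+h^2)\,d\alpha_j\le CN$ by \eqref{e:mom} and Lemma \ref{l:order}(i). Therefore
\[
\int z^2\,d\nu=2|\nu|\int u^2q^{-1/2}\,d(\alpha_j+\xi^+)\le CN,
\]
with $C$ independent of $W_0$ and $K_1$. For $N-1\le j\le23N\log N$ we have $|\nu|\ge(1+1/N)e^{-\epsilon_j}$. So if $W_0$ is large, then $\int\psi\,d(\nu*\xi_j)\ge(1+\frac1{2N})Q_j$. Replacing $\xi_j$ by $\tilde\xi$ costs $O(N^{-11})$, and multiplying by $f$ costs at most $\epsilon$. On the other hand $\int\psi\,d\zeta\ge4N^{-9}/W_0$. Thus for these $j$,
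\[
Q_{j+1}\ge\Big(1+\frac1{2N}\Big)Q_j+N^{-10}.
\]
Since $Q_j\le|\xi_j|$, the construction must stop by step $23N\log N$. The final $\xi_j$ is the required measure.
\end{proof}

\begin{lemma}\label{l:nonrec}
For large $k$, if $\gamma\le\beta_N-N^{-2}$ then the model has non-reconstruction.
\end{lemma}

\begin{proof}
Let $K_1\ge15$ be a large absolute constant. Suppose that $\xi$ is attained, has mass $K_1$, and is supported in $[-L,L]$ with $1\le L\le CN$. We claim that the same then holds with $L/2$ in place of $L$.

By Lemma \ref{l:R}(ii), $F_0(\xi)\ge K_1/2$, so $|\T_\gamma\xi|\ge e^{K_1/2-1}$. The variable $A$ in the definition of $\T_\gamma\xi$ has variance at most $CK_1L^2$. By Chebyshev's inequality, with probability at least $\frac12$ it lies in a fixed union of $O(\sqrt{K_1})$ disjoint intervals of length $L/2$. By Cauchy--Schwarz, $P(|A-A'|\le L/2)\ge cK_1^{-1/2}$. So for large $K_1$ the measure $\T_\gamma\xi$ gives mass at least $K_1+1$ to $[-L/2,L/2]$. The claim follows from Lemma \ref{l:step}, after restricting to this interval and scaling down.

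Starting from Lemma \ref{l:grow} and repeating, we reach an attained measure of mass $K_1$ on $[-1,1]$. There $\sqrt{pq}\ge\frac13$, so \eqref{e:att} gives $D(1-x_n)\ge5$ for some $n$. Now apply Lemma \ref{l:end}.
\end{proof}

\subsection{Reconstruction}

For $y,z\ge0$ let $[y,z]$ denote the measure $\sqrt{yz}\,\delta_{\log(y/z)}$, which is zero if $yz=0$. Its transform is $y^sz^{\bar s}$ and its potential is $\frac14\min(ye^{-h/2},ze^{h/2})$. With $X=X(n)$, define
\[
\mu_n=D\sum_{i\ne j}E[X_i,X_j],\qquad\nu_n=D\sum_iE[1-X_i,X_i].
\]
The first measure compares pairs of colours, and the second compares one colour with all the rest. The function $y\mapsto\min(ye^{-h/2},ze^{h/2})$ is subadditive, so $\nu_n\preceq\mu_n$. Since $\sum_iX_i=1$, we also have $w_{\nu_n}\le\frac D4e^{h/2}$. Together these give
\begin{equation}\label{e:cap}
\nu_n\preceq\capp_D\,\mu_n.
\end{equation}
This is the cutoff mentioned in the introduction.

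\begin{lemma}\label{l:upper}
If $|\mu_n|\le1$, then $\mu_{n+1}\preceq\T_{\gamma-3k^{-1/3}}\,\nu_n$.
\end{lemma}

\begin{proof}
Let $\chi=\frac k{k-1}E[1-X_1,1-X_2]$. By \eqref{e:bp}, $\mu_{n+1}=\Delta\,E\chi^{*d}$. By Jensen's inequality $\chi\preceq\delta_0$, so $\chi^{*j}$ decreases with $j$. Let $d'$ be Poisson with mean $\lambda\Delta=\Delta-k^{2/3}$. On the $\Delta$-ary tree $P(d'\le\Delta)\ge1-1/k$, and on the Poisson tree $d'$ is stochastically smaller than $d$. In both cases
\[
(1-1/k)\,\mu_{n+1}\preceq\Delta\,E\chi^{*d'}.
\]
The right side has transform $\Delta\exp(\lambda\Delta(\hat\chi-1))$. Expanding $(1-X_1)^s(1-X_2)^{\bar s}$ gives
\[
\Delta(\hat\chi-1)=-D+F_t(\nu_n)+Dk\,E\big[(1-(1-X_1)^s)(1-(1-X_2)^{\bar s})\big].
\]
By \eqref{e:double}, the last term is $(1+4t^2)\hat g$ for a function $g$ with
\[
0\le g(h)\le\tfrac14e^{-|h|/2}\,Dk\,E\min(X_1,X_2)\le\tfrac14e^{-|h|/2}\,\frac{|\mu_n|}{k-1}.
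\]
Together with \eqref{e:F}, this shows that
\[
\Big(-\lambda D+\frac1{k-1}+F_t(\nu_n)\Big)-\lambda\Delta(\hat\chi-1)
\]
is $1+4t^2$ times the transform of a positive measure. Now apply Lemma \ref{l:order}(iii), and note that $(1-\lambda)D\le2k^{-1/3}$.
\end{proof}

\begin{lemma}\label{l:rec}
There is a $c>0$ such that for large $k$, if $\gamma\ge\gamma_*-c(\log D)^{-2}$, then $d_{TV}(L^1(n),L^2(n))\ge1-1/\Delta$ for all $n$.
\end{lemma}

\begin{proof}
We first bound the tail of the probability density $w_*=w_{m_*}$. By \eqref{e:fixed}, $\varphi(\hat m_*(t))=R_t(m_*)-R_0(m_*)$. Lemma \ref{l:R}(iii) then gives $c|t|\le1-\hat w_*(t)\le C|t|$ for small $t$. By the usual truncation inequality for characteristic functions, the upper bound implies $\int_{|h|>L}w_*\le C/L$. Hence $\int_{|h|\le L}h^2w_*\le CL$, and the lower bound gives
\[
c|t|\le CLt^2+2\int_{|h|>L}w_*.
\]
Taking $t$ to be a small multiple of $1/L$, and using symmetry, we get $\int_{h<-L}w_*\ge c/L$ for large $L$.

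Now take $L=4\log D$. By \eqref{e:F},
\[
F_0(m_*)-F_0(\capp_Dm_*)\ge\frac1{\sqrt2}\int_{h<-L}\Big(w_*-\frac D4e^{h/2}\Big)dh\ge\frac c{\log D}.
\]
We have $m_n(\gamma_*;D)\preceq m_*$ and $F_0(m_*)=\gamma_*$. It follows that $|m_n(\gamma_*;D)|\le1-\theta$ for all $n$, where $\theta=c/\log D$. Let $\beta=\gamma_*-\theta^2/2$. By Lemma \ref{l:stable}, $|m_n(\beta;D)|\le1$ for all $n$.

Suppose that $\gamma\ge\gamma_*-\theta^2/4$, so that $\gamma-3k^{-1/3}\ge\beta$. Starting from $\mu_0=0$, Lemma \ref{l:upper} and \eqref{e:cap} show by induction that $\mu_n\preceq m_n(\beta;D)$. Therefore
\[
kE\min(X_1,X_2)\le kE\sqrt{X_1X_2}=|\mu_n|/\Delta\le1/\Delta.
\]
\end{proof}

\subsection{Main Theorem}

\begin{proof} (Theorem \ref{t:main})
If $\Delta=k[\log k+\log\log k+\beta]$ with $\beta$ bounded, then $\gamma=\beta+O(\ell/\log k)$ and $\log D=\ell+o(1)$. Rounding $\Delta$ to an integer changes $\gamma$ by $O(1/k)$. Both errors in $\gamma$ are $o(\ell^{-2})$.

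The reconstruction bound now follows from Lemma \ref{l:rec} and monotonicity in $\Delta$. For the other bound, $N$ has order $\ell/\log\ell$. So Lemma \ref{l:cross} gives
\[
\beta_N-N^{-2}\ge\gamma_*-C(\log\ell)^3\ell^{-2},
\]
and non-reconstruction follows from Lemma \ref{l:nonrec} and monotonicity.
\end{proof}

\subsection*{Remarks}

The proof of Theorem \ref{t:const} shows that $\gamma_*$ is the increasing limit of the solutions $\beta$ of $|m_n(\beta)|=1$. The bounds in the Appendix agree with the numerical estimate $0.871$ of \cite{BS}, but we do not prove those digits.

\appendix
\section{Appendix}

Here we prove that $R=1-\gamma_*=\int r\,dm_*$ lies strictly between $0.12$ and $0.15$.

Let $y(t)=1-\hat m_*(t)\in[0,1)$ and $\tau(t)=\sqrt{2(R_t(m_*)-R)}$. By \eqref{e:fixed},
\[
\frac{\tau^2}2=\sum_{j\ge2}\frac{y^j}j\ge\frac{y^2}{2(1-2y/3)}\ge\frac{y^2}{2(1-y/3)^2}.
\]
So $y$ is an increasing function of $\tau$ with $y\le\tau/(1+\tau/3)$. This in turn gives $dy/d\tau=\tau/y-\tau\ge1-2\tau/3$. Hence
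\begin{equation}\label{e:y}
\tau-\frac{\tau^2}3\le y\le\frac\tau{1+\tau/3}.
\end{equation}

Next we compare $r$ with two characteristic functions. With $x=\cosh(h/2)$ we have $1/r=1+2x+2\sqrt{x^2+x}$. The derivative in $x$ lies between $4$ and $2+3/\sqrt2$, and $r(0)=3-2\sqrt2\in(0.1715,0.1716)$. Putting $\phi_\theta=(1+\theta)/(x+\theta)$, it follows that $\phi_{2/5}\le r/r(0)\le\phi_1$. Since $\phi_\theta$ is concave in $\theta$,
\begin{equation}\label{e:r}
\tfrac35\phi_0+\tfrac25\phi_1\le r/r(0)\le\phi_1.
\end{equation}
Now $\phi_0=\sech(h/2)$ and $\phi_1=\sech^2(h/4)$ are the characteristic functions of variables $T_0$ and $T_1$ with densities $\sech(\pi t)$ and $8t/\sinh(2\pi t)$. So $\int\phi_i\,dm_*=1-Ey(T_i)$. Writing $\mathsf G$ for Catalan's constant, the moments we need are
\begin{gather*}
E|T_0|=\frac{4\mathsf G}{\pi^2}=0.3712\ldots,\qquad E|T_1|=\frac{7\zeta(3)}{\pi^3}=0.2713\ldots,\\
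ET_1^2=\frac18,\qquad E|T_1|^3=\frac{93\zeta(5)}{4\pi^5}=0.0787\ldots.
\end{gather*}

\begin{lemma}
We have $R>0.12$.
\end{lemma}

\begin{proof}
Suppose that $R\le0.12$. By Lemma \ref{l:R}(ii), $\tau(t)\le\sqrt{8R}\,|t|\le0.98|t|$. Let $T$ be the mixture of $T_0$ and $T_1$ with weights $\frac35$ and $\frac25$. Then $E|T|<0.3314$, so $E\tau(T)<0.325$. By \eqref{e:y} and Jensen's inequality, $Ey(T)<0.294$. Now \eqref{e:r} gives $R>0.1715\times0.706>0.12$, a contradiction.
\end{proof}

\begin{lemma}
We have $R<0.15$.
\end{lemma}

\begin{proof}
We first show that $b\le\frac18$. By symmetry assume that $u\le v$. Put $\alpha=e^{u/2}-1$, $\alpha'=e^{v/2}-1$ and $H(z)=e^z-1-z-z^2/2$. Then $b=4\alpha\alpha'-\frac12\alpha'u^2-\frac12\alpha v^2-uv$, and so
\[
4\alpha H(v/2)-b=\frac{u^2v}2\Big[\frac{e^{v/2}-1}v-\frac{e^{u/2}-1-u/2}{(u/2)^2}\Big].
\]
This is non-negative, by comparing power series. Also $\alpha=\sqrt{1+q/p}-1\le1/(2(e^v-1))$. With $z=v/2$ we get $b\le2H(z)/(e^{2z}-1)$. Finally
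\[
e^{2z}-1-16H(z)\ge2z^2-\tfrac43z^3+\tfrac2{15}z^5\ge0,
\]
because $z^2+z^2+\frac2{15}z^5\ge3(2/15)^{1/3}z^3>\frac32z^3$. So $b\le\frac18$.

Suppose now that $R\ge0.15$. Lemma \ref{l:R}(ii) gives $\tau(t)^2\ge t^2(0.95-t^2)$. Since $y$ increases with $\tau$, \eqref{e:y} gives
\[
y(t)\ge0.95|t|-|t|^3-0.95\,t^2/3
\]
for $t^2\le0.95$. The same bound holds for larger $t$, where its right side is negative. Hence $Ey(T_1)>0.139$, and \eqref{e:r} gives $R<0.1716\times0.861<0.15$, a contradiction.
\end{proof}

\end{document}
```

The bibliography above is cut off at its last entry. Replace the line `\bibitem{M M}` with the following.

```latex
\bibitem{MM}
M.~M\'ezard and A.~Montanari.
\newblock Reconstruction on trees and spin glass transition.
\newblock {\em J. Stat. Phys.}, 124:1317--1350, 2006.

\bibitem{MP}
E.~Mossel and Y.~Peres.
\newblock Information flow on trees.
\newblock {\em Ann. Appl. Probab.}, 13:817--844, 2003.

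\bibitem{RU}
T.~Richardson and R.~Urbanke.
\newblock {\em Modern Coding Theory}.
\newblock Cambridge University Press, 2008.

\bibitem{Sem}
G.~Semerjian.
\newblock On the freezing of variables in random constraint satisfaction problems.
\newblock {\em J. Stat. Phys.}, 130:251--293, 2008.

\bibitem{Sly}
A.~Sly.
\newblock Reconstruction of random colourings.
\newblock {\em Comm. Math. Phys.}, 288:943--961, 2009. arXiv:0802.3487.

\bibitem{SZ}
A.~Sly and Y.~Zhang.
\newblock Reconstruction of colourings without freezing.
\newblock arXiv:1610.02770, 2016.

\bibitem{WYYZ}
C.~Wang, Y.~Yin, Y.~Yu and Y.~Zhang.
\newblock Single-variable connectivity in random $k$-SAT.
\newblock arXiv:2611.05981, 2026.
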